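\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\brt}{\bar\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bm}{\mathbf m}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bX}{\mathbf X}
\newcommand{\bW}{\mathbf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\jt}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\spec}{spec}
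\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Transverse stability of N\'eel walls]{Transverse stability and superdiffusive relaxation of N\'eel walls in ferromagnetic thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the static $180$-degree N\'eel wall is nonlinearly stable under two-dimensional perturbations, for every strength of the stray field. The result holds for the wave-type dynamics of Capella, Melcher and Otto. It also holds for the underlying thin-film Landau--Lifshitz--Gilbert equation, up to the threshold at which the wall becomes linearly unstable to out-of-plane perturbations. Periodic perturbations of any period converge exponentially to a translate of the wall. In the whole plane, the displacement of the wall approaches a Gaussian of width proportional to $\sqrt{t\log t}$. The main step is to show that the non-local Hessian is positive at every nonzero transverse wave number.
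\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a thin ferromagnetic film, opposite magnetic domains are separated by N\'eel walls, across which the magnetization turns within the plane of the film \cite{HS98}. The mathematical theory describes such a wall by a profile depending on one variable. The existence, uniqueness, monotonicity and logarithmic tails of this profile are well understood \cite{GC04,Me03,CMO07,CM13}. A wall in a film, however, is a curve in a plane. It can bend, and its core can change from point to point. The one-dimensional profile describes an observable state only if it withstands such perturbations.

Capella, Melcher and Otto \cite{CMO07} derived a damped wave equation for the in-plane magnetization from the Landau--Lifshitz--Gilbert (LLG) equation. Capella, Melcher, Morales and Plaza \cite{CMMP23} proved that the static wall is nonlinearly stable for this equation. Later work treats moving walls \cite{CMMP24} and, at the linear level, oscillating walls \cite{CLMMP26}. In these stability results the perturbations do not vary along the wall. For two-dimensional perturbations, DeSimone, Kn\"upfer and Otto \cite{DKO06} and Ignat and Otto \cite{IO08} showed that a confined straight wall is energetically optimal to leading order as the exchange parameter tends to zero. Their results allow large perturbations, but they do not determine the sign of the second variation. Carbou \cite{Ca10} proved multidimensional stability of a Walker wall in a model whose stray field is local. To our knowledge, even the linear transverse stability of the N\'eel wall at a given value of the parameters has remained open.

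This paper proves two-dimensional nonlinear stability for all values of the stray field parameter. We treat the wave-type equation and the thin-film LLG equation, both on cylinders of arbitrary period and in the whole plane. In the plane we also find the asymptotic shape of the wall. The main obstacle is spectral. For the Allen--Cahn equation, a transverse wave number $k$ simply adds $k^2$ to the Hessian. For a N\'eel wall it also gives the magnetization a new way to screen its charges, and this can lower the stray field energy. The resulting operator has no evident sign, and the profile in its coefficients is not known explicitly. We prove positivity by combining a duality argument with a bound on the width of the core that is uniform in the parameter.

The lowest eigenvalue of the Hessian turns out to be of order $k^2\log(1/|k|)$. This is what one expects from the charge carried by a bent wall, and such a stiffness is familiar from sharp-interface models in physics. As a result, the wall relaxes faster than the planar reaction-diffusion fronts of \cite{Xi92,Ka97} (see \cite{RW26} for recent work). From that theory we take the splitting of a perturbation into a displacement and a remainder. Our test function for the stray field follows, in linearized form, the characteristic curve used in \cite{DKO06}. The convexity of the energy in $m_1$ and the Hardy-type estimate below go back to \cite{CMO07}.

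\subsection*{Plan of the paper}
Section \ref{sec:prel} describes the models and states the main theorems, and Section \ref{sec:strategy} outlines the proof. Section \ref{sec:L} proves the positivity of the Hessian. Section \ref{sec:pert} analyzes the perturbation equations, and Section \ref{sec:semi} establishes the decay of the linear semigroup. The main theorems are proved in Section \ref{sec:nl}.

\subsection*{Notations}
The variable $x$ is normal to the wall and $y$ runs along it. The dual variables are $\bk=(\xi,k)$. A hat denotes the unitary Fourier transform in $x$, and $\Lambda=(-\partial_x^2)^{1/2}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\R,\C)$, and $\jt t=1+t$. The space $H^j_k$ is $H^j(\R,\C)$ with the norm $\|\psi\|_{j,k}=\|(1+|\bk|^2)^{j/2}\hat\psi\|$. ``Even'' and ``odd'' always refer to $x$. Constants may depend on the physical parameters.

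\section{Preliminaries and main result}\label{sec:prel}

\subsection{The micromagnetic model}
Let $\bm=(m,m_3)$ take values in $\mathbb S^2$, with $m=(m_1,m_2)$. The thin-film energy is
\begin{equation}\label{energy}
E_\ep(\bm)=\frac12\int\Big(|\nabla\bm|^2+\mu\big||\nabla|^{-1/2}\operatorname{div}m\big|^2+1-m_2^2+\frac{m_3^2}{\ep^2}\Big)\,dx\,dy .
\end{equation}
This is the energy of \cite{CMO07} and \cite[Section 2]{CMMP23}, with lengths rescaled by the square root of their exchange parameter $\mathcal Q$, so that $\mu=\mathcal Q^{-1/2}$. The case treated in \cite{CMMP23} is $\mu=1$. We allow every $\mu>0$.

\subsection{The static N\'eel wall}
For $\bm=(\cos\theta(x),\sin\theta(x),0)$, the energy per unit length is
\[
\mathcal E(\theta)=\tfrac12\big(\|\theta'\|^2+\|\cos\theta\|^2+\mu\|\Lambda^{1/2}\cos\theta\|^2\big).
\]

\begin{proposition}[{\cite[Theorem 1]{CM13}; see also \cite{Me03,CMO07}}]\label{prop:wall}
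For every $\mu>0$, the energy $\mathcal E$ has a minimizer among the phases that differ by an $H^1$ function from a smooth step joining $-\pi/2$ to $\pi/2$. It is unique up to translation. The minimizer $\brt$ with $\brt(0)=0$ is smooth, odd and strictly increasing, and it solves the Euler--Lagrange equation.
\end{proposition}

Throughout the paper we put
\[
s=\sin\brt,\qquad c=\cos\brt,\qquad p=\brt',\qquad h=\Lambda c,\qquad S=\int ch\,dx>0 .
\]
The Euler--Lagrange equation is
\begin{equation}\label{EL}
p'=-s(c+\mu h).
\end{equation}
By bootstrapping, $p,c,h\in H^j$ for all $j$. We have $p(0)>0$, because $\brt$ is a nonzero solution of the ODE $\theta''=-(c+\mu h)\sin\theta$ with $\theta(0)=0$. Since $S$ is invariant under dilations, minimality gives
\begin{equation}\label{poho}
\|p\|=\|c\|.
\end{equation}

\subsection{LLG dynamics and its wave-type limit}
Let $\cN$ be the Fourier multiplier with matrix symbol $\bk\otimes\bk/|\bk|$, and let $\bar m=(c,s)$. For perturbations $m$ of $\bar m$, the gradient of the stray field energy is
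\[
\bh(m)=\mu(h,0)+\mu\,\cN(m-\bar m).
\]
Write $e=(\cos\theta,\sin\theta)$ and $e^\perp=(-\sin\theta,\cos\theta)$. The two-dimensional wave-type equation of \cite{CMO07}, with damping $\nu>0$, reads
\begin{equation}\label{wave}
\partial_t^2\theta+\nu\partial_t\theta-\Delta\theta-\sin\theta\cos\theta+e^\perp\cdot\bh(e)=0 .
\end{equation}
It is the limit, as $\ep\to0$ and $\alpha/\ep\to\nu$, of the LLG equation
\begin{equation}\label{LLG}
\partial_t\bm+\alpha\,\bm\times\partial_t\bm+\ep\,\bm\times\nabla E_\ep(\bm)=0,\qquad \alpha>0 .
\end{equation}
For \eqref{LLG} we use the conformal coordinates $\bm=(e\sech\rho,\tanh\rho)$. With $J(v_1,v_2)=(-v_2,v_1)$ and $\bh=\bh(e\sech\rho)$, the equation becomes
\begin{equation}\label{LLG2}
(\alpha-J)\,\partial_t\binom{\theta}{\rho}=-\ep
\binom{-\Delta\theta+2\tanh\rho\,\nabla\rho\cdot\nabla\theta-\sin\theta\cos\theta+\cosh\rho\;e^\perp\cdot\bh}
{-\Delta\rho+\tanh\rho\,\big(|\nabla\rho|^2-|\nabla\theta|^2+\sin^2\theta+\ep^{-2}\big)-\sinh\rho\;e\cdot\bh}.
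\end{equation}
Out-of-plane perturbations of the wall are governed by the operator
\[
\cM=-\partial_x^2+s^2-p^2-\mu ch .
\]
By \eqref{EL} we have $\cM c=-\mu h$, so $\langle\cM c,c\rangle<0$. We define $\ep_*=\ep_*(\mu)\in(0,\infty)$ by $\ep_*^{-2}=-\inf\spec\cM$.

\subsection{Main result}
We treat both equations at once, with the following conventions.
\[
\begin{array}{c|c|c|c|c}
\text{equation}&U=(u_1,u_2)&(\beta,\varkappa)&X_k&Y_k\\ \hline
\eqref{wave}&(\theta-\brt,\partial_t\theta)&(\nu,1)&H^2_k\times H^1_k&H^2_k\times H^1_k\\
\eqref{LLG2}&(\theta-\brt,\rho)&(\alpha,\ep)&H^2_k\times H^2_k&H^1_k\times H^1_k
\end{array}
\]
The translates of the wall are $\Phi_a=(\brt(\cdot+a)-\brt,0)$. Their tangent at $a=0$ is $P=(p,0)$.

On $\R^2$, put $\tilde U(k)=\int e^{-iky}U(\cdot,y)\,dy$ and
\[
[U](k)=\|\tilde U(k)\|_{X_k},\qquad [U]_Y(k)=\|\tilde U(k)\|_{Y_k}.
\]
Let $\bX$ be the space of real $U$ such that $k\mapsto\tilde U(k)\in X_0$ is continuous and $[U]\in L^1\cap C_0$. We use the norms
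\[
\|U\|_{\bW}=\int[U]\,dk,\qquad \|U\|_{\bX}=\|U\|_{\bW}+\sup_k\,[U].
\]
Then $\|U\|_{L^\infty}\lesssim\|U\|_{\bW}$ and $\|U\|_{\bX}\lesssim\|(1+y^2)^{1/2}U\|_{H^3(\R^2)}$. For $y$-periodic functions, $\tilde U(k)$ denotes the Fourier coefficient and $\|U\|_{\bX}=\sum_k[U](k)\lesssim\|U\|_{H^3}$.

\begin{theorem}[Stability and relaxation in the plane]\label{thm:plane}
Let $\mu>0$. Consider either \eqref{wave} with $\nu>0$, or \eqref{LLG} with $\alpha>0$ and $0<\ep<\ep_*$. There are $\delta_0,C>0$ such that every initial perturbation $U_0$ on $\R^2$ with $\delta:=\|U_0\|_{\bX}\le\delta_0$ has a unique global mild solution $U\in C([0,\infty);\bX)$, and
\begin{equation}\label{decay}
\|U(t)\|_{\bX}\le C\delta,\qquad \|U(t)\|_{\bW}\le\frac{C\delta}{\sqrt{(1+t)\log(2+t)}} .
\end{equation}
Moreover, for $t>1$ set
\begin{equation}\label{b}
b=\frac{4\mu\varkappa}{\pi\beta\|p\|^2},\qquad \sigma(t)^2=b\,t\log t,\qquad
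\Gamma_t(y)=\frac{e^{-y^2/(2\sigma(t)^2)}}{\sqrt{2\pi}\,\sigma(t)} .
\end{equation}
There is a real number $M=\|p\|^{-2}\langle\tilde u_1+\beta^{-1}\tilde u_2,p\rangle\big|_{t=0,\,k=0}+O(\delta^2)$ such that
\begin{equation}\label{asym}
\lim_{t\to\infty}\sigma(t)\,\|U(t)-M\Gamma_tP\|_{\bW}=0 .
\end{equation}
In particular, uniformly on $\R^2$,
\[
\theta(x,y,t)=\brt\big(x+M\Gamma_t(y)\big)+o\big((t\log t)^{-1/2}\big).
\]
\end{theorem}

\begin{theorem}[Orbital stability for every period]\label{thm:cyl}
Let the parameters be as in Theorem \ref{thm:plane}, and let $L>0$. There are $\delta_0,C,\gamma>0$ such that every $U_0$ of period $L$ in $y$ with $\delta:=\|U_0\|_{\bX}\le\delta_0$ has a unique global mild solution. For some $a\in\R$ with $|a|\le C\delta$, it satisfies
\[
\|U(t)-\Phi_a\|_{\bX}\le C\delta e^{-\gamma t},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
The rate in \eqref{decay} is attained whenever $M\ne0$. The threshold $\ep_*$ is also sharp: for $\ep>\ep_*$ the wall is linearly unstable (Remark \ref{rem:unstable}).
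\end{remark}

\begin{remark}
Global existence is part of the conclusion. On the other hand, our norm is stronger than the energy norm used in \cite{CMMP23}. Both theorems concern small perturbations, and we make no claim about global minimality of the wall.
\end{remark}

\section{Strategy of the proof}\label{sec:strategy}

A Fourier transform in $y$ reduces the Hessian to a family of operators $\cL_k$ on the line. The proof has three parts.

(a) \emph{Positivity of $\cL_k$ for $k\neq0$.} We split a perturbation into a displacement $a$ and a remainder. We then bound the stray field energy from below by testing its charge against the potential of a wall displaced by $a$. For the right choice of $a$, all non-local terms cancel and $k$ enters only through nonnegative terms. A single local term of indefinite sign remains, because the anisotropy does not rotate with the wall. This term is harmless if the core is not too wide. An explicit logarithmic barrier bounds the width of the core independently of $\mu$.

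(b) \emph{Linear decay.} Positivity gives exponential decay for $k$ away from zero. Near $k=0$ there is one slow mode, with rate close to $b\,k^2\log(1/|k|)$.

(c) \emph{Nonlinear decay.} With only one transverse dimension, generic quadratic and cubic terms would force the slow mode in a way that is not integrable in time. Translation invariance removes the pure powers of the displacement, and reflection symmetry handles the remaining quadratic terms. We work with $L^1\cap L^\infty$ norms in $k$, in which the stray field can be estimated one wave number at a time.

\section{The linearized operator around the N\'eel wall}\label{sec:L}

Let $\cV=s^2-c^2-\mu ch$ and $n=(-s,c)$, and let $\cN_k$ be the multiplier $\cN$ with $k$ fixed. On perturbations $\psi(x)e^{iky}$, the spatial part of \eqref{wave} linearizes to
\[
\cL_k\psi=-\psi''+k^2\psi+\cV\psi+\mu\,n\cdot\cN_k(n\psi),\qquad D(\cL_k)=H^2 .
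\]
Its quadratic form on $H^1$ is
\begin{equation}\label{form}
Q_k[\psi]=\int\big(|\psi'|^2+k^2|\psi|^2+\cV|\psi|^2\big)\,dx+\mu\int\frac{|\hat q|^2}{|\bk|}\,d\xi,
\qquad q=-(s\psi)'+ikc\psi .
\end{equation}
The main result of this section is the following.

\begin{theorem}\label{thm:L}
Let $\mu>0$ and $\lambda(k)=\inf\spec\cL_k$.
\begin{itemize}
\item[(a)] For all $k\in\R$ and $\psi\in H^1$,
\[
Q_k[\psi]\ge\frac{\mu S}{2}\,\frac{k^2|\psi(0)|^2}{p(0)^2+k^2}.
\]
\item[(b)] Zero is a simple isolated eigenvalue of $\cL_0\geq0$, with eigenfunction $p$. For every $k_1>0$ we have $\inf_{|k|\ge k_1}\lambda(k)>0$.
\item[(c)] For small $k$, $\lambda(k)$ is a simple eigenvalue with an eigenfunction $p_k=p+O(|k|)$ in $L^2$, and
\[
\lambda(k)=\frac{4\mu}{\pi\|p\|^2}\,k^2\log\frac1{|k|}+O(k^2).
\]
\end{itemize}
\end{theorem}

\subsection{Basic properties}\label{ss:basic}
The operator $\cL_k-(1+k^2-\partial_x^2)$ is symmetric. It is bounded from $H_k^{j+1}$ to $H_k^j$ for $j=0,1$, uniformly in $k$. Hence $\cL_k$ is self-adjoint by the Kato--Rellich theorem.

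The symbol of $\cN$ is homogeneous of degree one and smooth away from the origin, so it is globally Lipschitz. Therefore $\cL_k-\cL_{k'}$ is bounded on $L^2$ and on $H^1$, with norm at most $C|k-k'|(1+|k|+|k'|)$.

Differentiating \eqref{EL} gives
\begin{equation}\label{peq}
-p''+\cV p=\mu sh',\qquad\text{that is,}\qquad\cL_0p=0 .
\end{equation}
Equation \eqref{EL} also gives $s''=-(p^2+c^2+\mu ch)s$. Let $\eta$ be bounded, with $\eta'\in L^2$ and $\eta(0)=0$, and set $\cD\eta=s(\eta/s)'=\eta'-(s'/s)\eta$. Expanding $|\cD\eta|^2$ and integrating by parts on each half-line, we obtain
\begin{equation}\label{hardy}
\int\big(|\eta'|^2-\mu ch|\eta|^2\big)\,dx=\int\big(|\cD\eta|^2+(p^2+c^2)|\eta|^2\big)\,dx .
\end{equation}
The boundary terms vanish because $|\eta(x)|^2=o(|x|)$ at zero and $s'/s\to0$ at infinity. In particular,
\begin{equation}\label{gap}
Q_k[\psi]\ge\lambda_*\|\psi\|^2\quad\text{if }\psi(0)=0,\qquad\text{where }\lambda_*=\inf(p^2+s^2)>0 .
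\end{equation}

\subsection{A uniform bound on the core}

\begin{lemma}\label{lem:core}
For every $\mu>0$ and $0\le x\le\sqrt2$, we have $s(x)^2\ge\frac7{32}x^2$.
\end{lemma}

\begin{proof}
Define $T>0$ and $0<r_0<r_1$ by
\[
\mu=\tfrac12\sqrt{3T(e^T-1)},\qquad r_0^2=\frac{3T}{e^T-1},\qquad r_1=r_0e^T .
\]
Then $\mu r_0=3T/2$ and $(r_1^2-r_0^2)/2=\mu(r_0+r_1)$. Our barrier is
\[
c_*(x)=\frac1T\int_{r_0}^{r_1}\frac{r\,dr}{r^2+x^2}.
\]
It takes values in $(0,1]$, with $c_*(0)=1$. For $x>0$ put
\[
\theta_*=\arccos c_*,\qquad u=1-c_*,\qquad A=\frac1{r_0^2+x^2},\qquad B=\frac1{r_1^2+x^2}.
\]

\emph{Step 1: the barrier is a supersolution.} On the Poisson kernel $r/(r^2+x^2)$, the operator $\Lambda$ acts as $-\partial_r$. Thus $\Lambda c_*=(r_0A-r_1B)/T$. Also $c_*\ge(r_1^2-r_0^2)B/(2T)$. Consequently,
\begin{equation}\label{bar1}
c_*+\mu\Lambda c_*\ge\frac{\mu r_0}{T}(A+B)=\frac32(A+B).
\end{equation}

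Next, $u$ is the average of $u_r=x^2/(r^2+x^2)$ with respect to the probability measure $dr/(Tr)$ on $[r_0,r_1]$. We have
\[
-\sqrt u\,(\sqrt u)''=-\frac{u''}2+\frac{u'^2}{4u},\qquad
-\sqrt{u_r}\,(\sqrt{u_r})''=\frac{3r^2x^2}{(r^2+x^2)^3}.
\]
By the Cauchy--Schwarz inequality, $u'^2/u$ is at most the average of $u_r'^2/u_r$. Hence
\[
-\sqrt u\,(\sqrt u)''\le\frac1T\int_{r_0}^{r_1}\frac{3rx^2\,dr}{(r^2+x^2)^3}=\frac{3x^2}{4T}(A^2-B^2).
\]
Let $A_*=r_0^2A=1-x^2A$ and $B_*=r_1^2B=1-x^2B$. Then $A_*\le c_*$ and $A_*<B_*\le1$. The logarithmic mean is at most the arithmetic mean, so
\[
u=\frac1{2T}\log\frac{B_*}{A_*}\ge\frac{B_*-A_*}{T(A_*+B_*)}\ge\frac{x^2(A-B)}{T(1+c_*)} .
\]
It follows that $-(\sqrt u)''/\sqrt u\le\frac34(A+B)(1+c_*)$. Finally, $v=\sqrt{2u}=2\sin(\theta_*/2)$ satisfies $v''\le\theta_*''\cos(\theta_*/2)$. Together with \eqref{bar1}, this gives
\begin{equation}\label{bar2}
-\frac{\theta_*''}{\sin\theta_*}\le\frac2{1+c_*}\Big(-\frac{v''}v\Big)\le\frac32(A+B)\le c_*+\mu\Lambda c_*,\qquad x>0 .
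\end{equation}

\emph{Step 2: comparison.} The function $\Theta(w_0,w_1)=w_1^2/(2(1-w_0^2))$ is convex for $|w_0|<1$. Along $(w_0,w_1)=(\cos\theta,(\cos\theta)')$ we have
\[
\partial_{w_1}\Theta=-\frac{\theta'}{\sin\theta},\qquad
\partial_{w_0}\Theta-(\partial_{w_1}\Theta)'=\frac{\theta''}{\sin\theta}.
\]
Set $d=c-c_*$, an even function in $H^2$. By \eqref{EL} and \eqref{bar2},
\[
\frac{\brt''}{\sin\brt}-\frac{\theta_*''}{\sin\theta_*}+d+\mu\Lambda d\le0,\qquad x>0 .
\]
Multiply by the positive part $d_+$ and integrate over $(0,\infty)$. After an integration by parts, the first two terms give
\[
\int_{\{x>0,\ d>0\}}\big(\nabla\Theta(c,c')-\nabla\Theta(c_*,c_*')\big)\cdot(d,d')\,dx\ \ge0 .
\]
There is no boundary term at zero, since $d_+=O(x^2)$ and $\partial_{w_1}\Theta=O(1/x)$ for both profiles. There is none at infinity, where $d_+\to0$ and $\partial_{w_1}\Theta$ is bounded. Moreover,
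\[
\langle\Lambda d,d_+\rangle=\frac1{2\pi}\iint\frac{(d(x)-d(x'))(d_+(x)-d_+(x'))}{(x-x')^2}\,dx\,dx'\ge0 .
\]
Therefore $\|d_+\|^2\le0$, which means $c\le c_*$.

\emph{Step 3: evaluation.} We have $u(\sqrt2)=(2T)^{-1}\log\big((1+2r_0^{-2})/(1+2r_1^{-2})\big)$. So the inequality $u(\sqrt2)\ge\frac14$ is equivalent to $2r_0^{-2}(1-e^{-3T/2})\ge e^{T/2}-1$, that is, to
\[
\frac23\Big(1+2\cosh\frac T2\Big)\ge\frac T{1-e^{-T}} .
\]
The left side is at least $2+T^2/6$. The right side equals $\frac T2+\frac T2\coth\frac T2$, which is at most $1+T/2+T^2/12$. Since $1-T/2+T^2/12>0$, the inequality holds. Thus $\sin^2\theta_*(\sqrt2)\ge7/16$. The function $x^{-2}\sin^2\theta_*=(u/x^2)(1+c_*)$ is decreasing, and $s\ge\sin\theta_*$ by Step 2. The lemma follows.
\end{proof}

\subsection{A weighted inequality}
The next lemma controls the term of indefinite sign mentioned in Section \ref{sec:strategy}.

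\begin{lemma}\label{lem:ineq}
Let $g\in H^1$, $z=g(0)$ and $\eta=g-z$. Then
\[
\int\big(|\cD\eta|^2+s^2|g|^2-2c^2\Re(\eta\bar z)\big)\,dx\ge0 .
\]
\end{lemma}

\begin{proof}
The case $z=0$ is trivial, so we may scale to $z=1$. The imaginary part of $\eta$ then contributes only nonnegative terms, and we may assume that $\eta$ is real. By symmetry it suffices to treat the integral over $(0,\infty)$.

Let $R$ be Lipschitz with bounded support in $[0,\infty)$ and with $R'=O(x)$, $R(0)=0$. Put $w=c^2-R'/s$. We use $|\cD\eta|^2\ge-2R(\eta/s)'-R^2/s^2$ and integrate by parts. The integral is then at least
\[
\int_0^\infty\Big(s^2g^2-2w(g-1)-\frac{R^2}{s^2}\Big)dx .
\]
Minimizing pointwise in $g$ and using $\int R'=0$, we find that it is at least $\int_0^\infty I\,dx$, where
\[
I=2w-\frac{w^2+R^2}{s^2}+\frac45R' .
\]
We now choose $R$ so that $I\ge0$ almost everywhere.

Let $\tau(s)=s(1-2s^2)$. This function increases on $[0,1/\sqrt6]$ and attains its maximum $\sqrt{2/27}$ on $[0,1]$ at $s=1/\sqrt6$. Define $0<x_1<x_2$ by $s(x_1)^2=7/16$ and $s(x_2)^2=1/2$. Set
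\[
R(0)=0,\qquad R'=\tau(s)\ \text{ on }(0,x_1)\cup(x_2,x_3),\qquad R'=0\ \text{ elsewhere}.
\]
Here $x_3>x_2$ is the point where $R$ returns to zero, which exists because $\tau(s(x))\to-1$. Lemma \ref{lem:core} gives $x_1\le\sqrt2$ and $x^2\le\frac{32}7s^2$ on $(0,x_1)$. In particular $0\le R^2\le4/27$ everywhere.

On $(0,x_1)\cup(x_2,x_3)$ we have $w=s^2$, so
\[
I=s^2+\tfrac45\tau-R^2/s^2 .
\]
Elsewhere $w=c^2$, so $s^2I=(1-s^2)(3s^2-1)-R^2$. There are five cases.

(i) $s^2\le1/6$. Since $s$ and $\tau$ are increasing, $R\le x\tau$, and so $R^2/s^2\le\frac{32}7\tau^2$. Since $s^2/\tau\ge s+2s^3$,
\[
\frac I\tau\ge\frac45+s+2s^3-\frac{32}7\tau=\frac45-\frac{25s-78s^3}7 .
\]
The last fraction is largest at $s^2=25/234<1/9$, where it equals $50s/21<50/63<4/5$.

(ii) $1/6\le s^2\le7/16$. Here $R^2/s^2\le\frac{32}7\cdot\frac2{27}<0.34$. The function $s^2+\frac45\tau(s)$ is concave on this range and exceeds $0.38$ at both ends.

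(iii) $x_1<x<x_2$. Here $(1-s^2)(3s^2-1)\ge45/256>4/27$.

(iv) $x_2<x<x_3$. Here $I\ge s^2+\frac45\tau(s)-4/(27s^2)$. This function is concave on $[1/\sqrt2,1]$, with endpoint values $11/54$ and $7/135$.

(v) $x>x_3$. Here $R=0$ and $s^2>1/2$.

In every case $I\geq0$.
\end{proof}

\subsection{The spectrum of $\cL_k$}

\begin{proof}[\bf Proof of Theorem \ref{thm:L}]
(a) Given $\psi\in H^1$, define
\[
a=\frac{\psi(0)}{p(0)+ik},\qquad z=ika,\qquad g=\psi-ap,\qquad \eta=g-z .
\]
Then $g(0)=z$ and $\eta(0)=0$. Geometrically, $a$ is the displacement of the curve whose normal agrees with the perturbed magnetization, and $z$ is its tilt.

Let $S_3=\int|\xi|^3|\hat c|^2\,d\xi=-\int sh'p\,dx$. We use the inequality
\[
\int\frac{|\hat q|^2}{|\bk|}\,d\xi\ge2\Re\langle q,\varphi\rangle-\int|\bk||\hat\varphi|^2\,d\xi
\]
with $\varphi=-ah$. Since $|\bk|\le|\xi|+k^2/(2|\xi|)$, it gives
\begin{equation}\label{dual}
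\int\frac{|\hat q|^2}{|\bk|}\,d\xi\ge-2\Re\Big(\bar a\int sh'\psi\Big)+2\Re\Big(\bar z\int ch\psi\Big)-S_3|a|^2-\frac S2|z|^2 .
\end{equation}
On the other hand, \eqref{peq} gives
\[
\int\big(|\psi'|^2+\cV|\psi|^2\big)=\int\big(|g'|^2+\cV|g|^2\big)+2\mu\Re\Big(\bar a\int sh'g\Big)-\mu S_3|a|^2 .
\]
Insert $\psi=ap+g$ into \eqref{dual}, multiply by $\mu$, and add the last identity. All terms containing $h'$ or $S_3$ cancel. Since $\Re(\bar za)=0$, we obtain
\[
Q_k[\psi]\ge\int\big(|g'|^2+\cV|g|^2+2\mu ch\Re(\bar zg)+k^2|\psi|^2\big)-\frac{\mu S}2|z|^2 .
\]
Now use $|g|^2-2\Re(\bar zg)=|\eta|^2-|z|^2$, $\int ch=S$ and \eqref{hardy}. This yields
\[
Q_k[\psi]\ge\int\big(|\cD\eta|^2+s^2|g|^2+c^2(|\eta|^2-|g|^2)+p^2|\eta|^2+k^2|\psi|^2\big)+\frac{\mu S}2|z|^2 .
\]
Because $g=\eta+z$ and $k\psi=kg-ipz$, we have
\[
|\eta|^2-|g|^2=-2\Re(\eta\bar z)-|z|^2,\qquad p^2|\eta|^2+k^2|\psi|^2=p^2|z|^2+|kg+ip\eta|^2 .
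\]
The resulting term $|z|^2\int(p^2-c^2)$ vanishes by \eqref{poho}. Therefore
\[
Q_k[\psi]\ge\int\big(|\cD\eta|^2+s^2|g|^2-2c^2\Re(\eta\bar z)\big)+\|kg+ip\eta\|^2+\frac{\mu S}2|z|^2 ,
\]
and Lemma \ref{lem:ineq} proves (a).

(b) By \eqref{gap} and the min-max principle, the spectrum of $\cL_k$ below $\lambda_*$ consists of at most one simple eigenvalue. With \eqref{peq}, this proves the statement about $\cL_0$. Suppose $k\ne0$ and $\lambda(k)\le0$. Then $\lambda(k)$ is an eigenvalue, and by (a) its eigenfunction vanishes at zero. This contradicts \eqref{gap}. Hence $\lambda(k)>0$ for $k\ne0$. Since $\lambda$ is continuous and $\lambda(k)\ge k^2-\|\cV\|_{L^\infty}$, part (b) follows.

(c) We have $\|\cL_k-\cL_0\|_{L^2\to L^2}=O(|k|)$. Perturbation theory for a simple isolated eigenvalue \cite{Kato} gives the eigenfunction $p_k$ and the expansion $\lambda(k)\|p\|^2=Q_k[p]+O(k^2)$. For $\psi=p$, the charge in \eqref{form} is $q=c''+iks'$. Both $c''$ and $s'$ are real and even, so their Fourier transforms are real. Subtracting $Q_0[p]=0$, we get
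\[
Q_k[p]=k^2\|p\|^2-\mu\int\Big(\frac1{|\xi|}-\frac1{|\bk|}\Big)\xi^4|\hat c|^2\,d\xi+\mu k^2\int\frac{|\widehat{s'}|^2}{|\bk|}\,d\xi .
\]
The first integral lies between $0$ and $k^2S/2$. The function $\widehat{s'}$ is Lipschitz, because $\int|x|s'=2\int_0^\infty(1-s)\le\|c\|^2$. Also $|\widehat{s'}(0)|^2=2/\pi$. Hence the last integral equals $\frac4\pi\log(1/|k|)+O(1)$.
\end{proof}

\section{Perturbation equations}\label{sec:pert}

\subsection{The linear part}
We write both \eqref{wave} and \eqref{LLG2} in the form
\begin{equation}\label{sys}
\partial_tU=F(U)=\cA U+N(U).
\end{equation}
At wave number $k$, the linear part is, respectively,
\[
\cA_k=\begin{pmatrix}0&1\\-\cL_k&-\nu\end{pmatrix}
\qquad\text{or}\qquad
\cA_k=-\ep(\alpha-J)^{-1}\mathbf L_k,
\]
where $\mathbf L_k=\operatorname{diag}(\cL_k,\ \cM+k^2+\ep^{-2})$. In both cases $\cA_0P=0$, and solutions of $\partial_tU=\cA_kU$ satisfy
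\begin{equation}\label{row}
\partial_t(\beta u_1+u_2)=-\varkappa\cL_ku_1 .
\end{equation}
By Section \ref{ss:basic},
\begin{equation}\label{Adiff}
\|\cA_k-\cA_0\|_{X_0\to Y_0}\le C|k|\qquad\text{for }|k|\le3 .
\end{equation}

Let $\iota U(x,y)=U(-x,y)$. Inspection of \eqref{wave} and \eqref{LLG2} shows that
\begin{equation}\label{sym}
F(-\iota U)=-\iota F(U).
\end{equation}
In particular, $\cA_k$ preserves parity. We write $U^e$ and $U^o$ for the even and odd parts of $U$.

\subsection{The nonlinear part}
Let $F^0=\cA^0+N^0$ be obtained from $F$ by deleting all $y$-derivatives and replacing $\cN$ by $\cN_0$. This is the one-dimensional vector field, applied on each line $y=\text{const}$. Put $\kappa(k)=\min(|k|,1)$.

\begin{lemma}\label{lem:N}
For small $\|U\|_{\bX}$, we have $N(U)=\sum_{j\ge2}N_j(U,\dots,U)$ with symmetric $j$-linear maps $N_j$. The same holds for $N^0$, with maps $N_j^0$. They satisfy
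\begin{align}
[N_j(U_1,\dots,U_j)]_Y+[N^0_j(U_1,\dots,U_j)]_Y&\le C^j\,[U_1]*\dots*[U_j],\label{N1}\\
[(N_j-N_j^0)(U_1,\dots,U_j)]_Y&\le C^j\sum_{i=1}^j[U_1]*\dots*(\kappa[U_i])*\dots*[U_j].\label{N2}
\end{align}
Moreover:
\begin{itemize}
\item[(a)] If one argument of $N_2$ or $N_2^0$ is even, the value has the parity opposite to that of the other argument.
\item[(b)] Let $\Psi(f)=fP+\frac12f^2P'+\frac16f^3P''$ for a function $f=f(y)$. In the expansion of $F^0(\Psi(f))$, the terms of degree at most three in $f$ cancel.
\end{itemize}
\end{lemma}

\begin{proof}
For $j=1,2$ we have the product estimate
\[
\|\psi_1\psi_2\|_{j,k_1+k_2}\le C\|\psi_1\|_{j,k_1}\|\psi_2\|_{j,k_2}.
\]
It follows from $\|\hat\psi\|_{L^1}\le C\|\psi\|_{1,k}$, Young's inequality, and the subadditivity of the weight $(1+|\bk|^2)^{j/2}$ up to a constant. Multiplication by a function in $W^{2,\infty}(\R)$ is bounded on $H_k^j$. The operators $\partial_x$, $\partial_y$, $\cN$ and $\cN_0$ map $H_k^2$ to $H_k^1$. All these bounds are uniform in $k$.

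By \eqref{wave} and \eqref{LLG2}, $N$ is the part of degree at least two of a finite sum of terms of the forms
\[
a(x,U),\qquad a(x,U)\,\partial U,\qquad a(x,U)\,\partial U\,\partial U,\qquad a(x,U)\,\cN a_1(x,U).
\]
Here $a$ and $a_1$ are analytic near $U=0$, their Taylor coefficients of degree $j$ have $W^{2,\infty}(\R)$ norm at most $C^{j+1}$, and $a_1(x,0)=0$. For \eqref{wave}, these terms involve only $u_1$ and enter only the second component. Expanding them and applying the product estimate gives \eqref{N1}.

Every term of $N_j-N_j^0$ contains $\partial_y$ or $\cN-\cN_0$. These operators map $H_k^2$ to $H_k^1$ with norm at most $C\kappa(k)$. Since $\kappa$ is subadditive, \eqref{N2} follows.

By \eqref{sym}, $N_2(\iota U_1,\iota U_2)=-\iota N_2(U_1,U_2)$, and likewise for $N_2^0$. This gives (a).

For $a\in\R$ we have $F^0(\Phi_a)=0$ and $\Phi_a=\Psi(a)+O(a^4)$ in every $H^j$. So the coefficients of $a$, $a^2$ and $a^3$ in $F^0(\Psi(a))$ vanish. Since $F^0$ acts on each line separately, (b) follows.
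\end{proof}

The same proof gives \eqref{N1} in the periodic case, with discrete convolutions.

\section{Semigroup generation and decay}\label{sec:semi}

From now on, the parameters are as in Theorem \ref{thm:plane}. Define the projection
\[
\Pi_0U=\|p\|^{-2}\langle u_1+\beta^{-1}u_2,p\rangle P .
\]
By \eqref{row}, $\Pi_0U$ is conserved by the linear flow at $k=0$.

\begin{theorem}\label{thm:semi}
There are $k_0\in(0,\frac12)$ and $C,\gamma>0$, and for $|k|\le k_0$ there are numbers $\omega(k)$ and rank-one projections $\Pi_k$, with the following properties.
\begin{itemize}
\item[(a)] $\|\Pi_k-\Pi_0\|_{Y_0\to X_0}\le C|k|$. The range of $\Pi_k$ is spanned by an even function $P+O(|k|)$, and $\Pi_k$ annihilates odd functions.
\item[(b)] With $b$ as in \eqref{b},
\[
\omega(k)=-bk^2\log\frac1{|k|}+O(k^2),\qquad \Re\omega(k)\le-\frac b2k^2\log\frac1{|k|} .
\]
\item[(c)] Let $\mathcal K_k(t)=e^{t\cA_k}-e^{t\omega(k)}\Pi_k$ for $|k|\le k_0$, and $\mathcal K_k(t)=e^{t\cA_k}$ otherwise. For all $k\in\R$ and $t>0$,
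\[
\|\mathcal K_k(t)\|_{X_k\to X_k}\le Ce^{-\gamma t},\qquad
\|\mathcal K_k(t)\|_{Y_k\to X_k}\le C(1+t^{-1/2})e^{-\gamma t}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: bounded times.} In the two cases, $\cA_k$ differs from
\[
\begin{pmatrix}0&1\\\partial_x^2-k^2-1&0\end{pmatrix}
\qquad\text{or}\qquad\ep(\alpha-J)^{-1}(\partial_x^2-k^2-1)
\]
by an operator that is bounded from $X_k$ to $Y_k$ uniformly in $k$. These two constant-coefficient operators generate a unitary group and a parabolic semigroup, respectively. Duhamel's formula and Gronwall's inequality show that $\cA_k$ generates a $C_0$-semigroup on $X_k$, with
\begin{equation}\label{short}
\|e^{t\cA_k}\|_{X_k\to X_k}+t^{1/2}\|e^{t\cA_k}\|_{Y_k\to X_k}\le C_T,\qquad 0<t\le T,
\end{equation}
uniformly in $k$. By \eqref{Adiff} and another use of Duhamel's formula,
\begin{equation}\label{pert}
\|e^{t\cA_k}-e^{t\cA_0}\|_{Y_0\to X_0}\le C_T|k|,\qquad 0<t\le T,\quad |k|\le1 .
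\end{equation}

\emph{Step 2: exponential decay.} We claim that $e^{t\cA_0}-\Pi_0$ decays exponentially on $X_0$. We also claim that, for each $k_1>0$, $e^{t\cA_k}$ decays exponentially on $X_k$, uniformly in $|k|\ge k_1$.

Consider first \eqref{wave}. By Section \ref{ss:basic} and $\cL_k\ge0$, the norm of $X_k$ is equivalent, uniformly in $k$, to $\|(1+\cL_k)u_1\|+\|(1+\cL_k)^{1/2}u_2\|$. The spectral theorem reduces the problem to the ODE $\ddot v+\nu\dot v+\lambda v=0$. For $\lambda\ge\lambda_1>0$ and small $\tau=\tau(\nu,\lambda_1)>0$, the quantity
\[
\lambda|v|^2+|\dot v|^2+\tau\Re(\bar v\dot v)
\]
is comparable to $(1+\lambda)|v|^2+|\dot v|^2$ and decays at an exponential rate independent of $\lambda$. For $\lambda=0$, the solution converges exponentially to $v(0)+\dot v(0)/\nu$. Theorem \ref{thm:L}(b) now gives both claims.

For \eqref{LLG2}, the operator $J$ is skew-adjoint, so
\begin{equation}\label{lyap}
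\frac d{dt}\langle\mathbf L_kU,U\rangle=-\frac{2\ep\alpha}{1+\alpha^2}\|\mathbf L_kU\|^2 .
\end{equation}
By Theorem \ref{thm:L}(b) and $\ep<\ep_*$, we have $\|\mathbf L_kU\|^2\ge\lambda_1\langle\mathbf L_kU,U\rangle$ for some $\lambda_1>0$, both for $k=0$ and for $|k|\ge k_1$. The form $\langle\mathbf L_kU,U\rangle$ is equivalent to $\|U\|_{Y_k}^2$ uniformly in $|k|\ge k_1$. For $k=0$, the same equivalence holds on the invariant subspace $\ker\Pi_0$, which is a closed complement of $\ker\mathbf L_0=\C P$. This gives exponential decay in $Y_k$, and \eqref{short} upgrades it to $X_k$.

\emph{Step 3: the slow mode.} Fix $T$ with $\|e^{T\cA_0}-\Pi_0\|_{X_0\to X_0}\le\frac14$. By \eqref{pert} and perturbation theory \cite{Kato}, for small $k$ the bounded operator $e^{T\cA_k}$ has a simple eigenvalue near $1$. Its Riesz projection satisfies, in the operator norm of $X_0$,
\[
\Pi_k=\Pi_0+O(|k|),\qquad \|e^{T\cA_k}(1-\Pi_k)\|\le\tfrac12 .
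\]
The projection commutes with the semigroup. Hence $e^{t\cA_k}(1-\Pi_k)$ decays exponentially, uniformly for small $k$. Also, $\phi=\Pi_kP=P+O(|k|)$ is an eigenvector of $\cA_k$. Let $\omega(k)$ be its eigenvalue. Pairing \eqref{row} with $p_k$ gives
\[
\omega(k)\langle\beta\phi_1+\phi_2,p_k\rangle=-\varkappa\lambda(k)\langle\phi_1,p_k\rangle .
\]
Thus $\omega(k)=-(\varkappa/\beta)\lambda(k)(1+O(|k|))$. Part (b) follows from Theorem \ref{thm:L}(c), once $k_0$ is small enough.

The identity $\Pi_k=e^{-\omega(k)}\Pi_ke^{\cA_k}$ extends $\Pi_k$ to $Y_0$, and \eqref{pert} then gives the bound in (a). Since $\Pi_k$ commutes with $\iota$, the function $\phi$ is even. On odd functions, $\Pi_k$ is a projection of norm $O(|k|)<1$, so it vanishes there.

The first bound in (c) now follows from Step 2 with $k_1=k_0$. The second follows from \eqref{short} and the identity $\mathcal K_k(t)=\mathcal K_k(t-1)e^{\cA_k}$ for $t\geq1$.
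\end{proof}

\begin{remark}\label{rem:unstable}
If $\ep>\ep_*$, the negative spectrum of $\mathbf L_0$ is a nonempty finite set. Hence $\|\mathbf L_0U\|^2\ge-\lambda_1\langle\mathbf L_0U,U\rangle$ for some $\lambda_1>0$. By \eqref{lyap}, every linearized solution with $\langle\mathbf L_0U,U\rangle<0$ at $t=0$ grows exponentially.
\end{remark}

\section{Nonlinear stability}\label{sec:nl}

The bounds \eqref{short} and \eqref{N1} allow us to solve Duhamel's equation for \eqref{sys} by contraction. For small data in $\bX$ we obtain a unique local mild solution, which continues as long as its norm stays small. It remains to prove a priori estimates.

\subsection{The modulated equation}
We work on $\R^2$. Fix an even function $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. Define the real function $\ell U$ of $y$ by
\[
\widetilde{\ell U}(k)=\chi(k)\|p\|^{-2}\langle\tilde u_1(k),p\rangle .
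\]
For a function $f$ of $y$ alone, we write $[f]=|\tilde f|$. Given a solution $U$, set
\[
f=\ell U,\qquad G=\tfrac12f^2P'+\tfrac16f^3P'',\qquad V=U-G,\qquad W=V-fP .
\]
Thus $U=\Psi(f)+W$. Since $\chi$ has compact support, $\ell\cA$ is bounded. So $f$ is $C^1$ in time, with $\partial_tf=\ell F(U)$. The function $G$ is smooth in $x$ and has wave numbers $|k|\le3$. Hence $V$ is a mild solution of
\begin{equation}\label{Veq}
\partial_tV=\cA V+\cR,\qquad \cR=\cR_0-\partial_tG,\qquad \cR_0=\cA G+N(U).
\end{equation}

For nonnegative functions of $k$, let $|g|_t=\|g\|_{L^\infty}+\jt t^{1/2}\|g\|_{L^1}$. By Young's inequality,
\begin{equation}\label{young}
|g_1*g_2|_t\le\jt t^{-1/2}|g_1|_t|g_2|_t .
\end{equation}
We shall control the continuous function
\[
\Xi(T)=\sup_{0\le t\le T}\Big\{\big|[f]\big|_t+\jt t^{1/2}\big(\big|\kappa[f]\big|_t+\big|[W]\big|_t\big)+\jt t\,\big|[W^o]\big|_t\Big\}.
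\]

\begin{lemma}\label{lem:R}
If $\Xi=\Xi(T)$ is small enough, then for $0\le t\le T$
\[
\big|[\cR]_Y\big|_t\le C\Xi^2\jt t^{-1},\qquad \big|[\cR^e]_Y\big|_t\le C\Xi^2\jt t^{-3/2}.
\]
\end{lemma}

\begin{proof}
Say that a term has \emph{order} $i$ if its norm $|\cdot|_t$ is $O(\jt t^{-i/2})$. Then $[f]$ has order $0$, $\kappa[f]$ and $[W]$ have order $1$, and $[W^o]$ has order $2$. By \eqref{young}, the order of a convolution of $j$ factors is $j-1$ plus the sum of their orders. Such a convolution carries the factor $\Xi^j$, so all the series below sum to $O(\Xi^2)$. We must show that $\cR$ has order $2$ and that $\cR^e$ has order $3$.

Insert $U=\Psi(f)+W$ into $\cR_0$ and expand by Lemma \ref{lem:N}.

\emph{Terms containing $W$.} The term $2N_2(fP,W)$ has order $2$. By Lemma \ref{lem:N}(a), its even part is $2N_2(fP,W^o)$, which has order $3$. Every other term contains either two factors $W$, or one factor $W$ and at least two factors $f$. All of these have order $3$.

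\emph{Terms without $W$.} Since $\cA^0(fP)=0$, these terms add up to
\[
(\cA-\cA^0)G+(N-N^0)(\Psi(f))+F^0(\Psi(f)).
\]
By Lemma \ref{lem:N}(b), the last expression consists of terms with at least four factors $f$, so it has order $3$. By \eqref{Adiff} and \eqref{N2}, each term of the first two expressions is bounded by a convolution containing $\kappa[f]$ and at least one more factor $[f]$. The terms of degree at least three therefore have order $3$. The quadratic terms are
\[
\tfrac12(\cA-\cA^0)(f^2P')+(N_2-N_2^0)(fP,fP).
\]
They have order $2$, and they are odd.

\emph{The time derivative.} We have $\partial_tf=\ell\big(\cA(fP)+\cA W+\cR_0\big)$. Hence
\[
[\partial_tf]\le C\big(\kappa[f]+[W]+[\cR_0]_Y\big),
\]
which has order $1$ and size $O(\Xi)$. Finally,
\[
\partial_tG=f\,\partial_tf\,P'+\tfrac12f^2\,\partial_tf\,P'' .
\]
The first term is odd and has order $2$. The second has order $3$.
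\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

\emph{Step 1: global existence.} Suppose that $\Xi=\Xi(T)$ is small, and let $t\le T$. Note that $\|V(0)\|_{\bX}+\Xi(0)\le C\delta$. By Duhamel's formula and Theorem \ref{thm:semi}, $V=\Sigma+E$, where
\begin{align*}
\tilde\Sigma(t,k)&=e^{t\omega(k)}\Pi_k\tilde V(0,k)+\int_0^te^{(t-\tau)\omega(k)}\Pi_k\tilde\cR^e(\tau,k)\,d\tau,\\
\tilde E(t,k)&=\mathcal K_k(t)\tilde V(0,k)+\int_0^t\mathcal K_k(t-\tau)\tilde\cR(\tau,k)\,d\tau .
\end{align*}
The first formula applies for $|k|\le k_0$, and $\tilde\Sigma=0$ otherwise. Theorem \ref{thm:semi}(c), Lemma \ref{lem:R} and \eqref{young} give
\begin{equation}\label{EG}
\big|[E]\big|_t\le C(\delta+\Xi^2)\jt t^{-1},\qquad \big|[G]\big|_t\le C\Xi^2\jt t^{-1/2}.
\end{equation}

For $|k|\le k_0$ we have $|e^{t\omega(k)}|\le e^{-bk^2t/4}$. So, for $i=0,1$ and on this interval,
\[
\|\kappa^ie^{t\omega}\|_{L^\infty}\le C\jt t^{-i/2},\qquad \|\kappa^ie^{t\omega}\|_{L^1}\le C\jt t^{-(i+1)/2}.
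\]
By Lemma \ref{lem:R}, the norm of $[\cR^e(\tau)]_Y$ is at most $C\Xi^2\jt\tau^{-3/2}$ in $L^\infty$ and at most $C\Xi^2\jt\tau^{-2}$ in $L^1$. To estimate the $L^1$ norm of $\kappa^i[\Sigma]$, we use the first of these bounds for $\tau\le t/2$ and the second for $\tau\ge t/2$. For the $L^\infty$ norm we use the first throughout. The result is
\begin{equation}\label{Sigma}
\big|[\Sigma]\big|_t+\jt t^{1/2}\big|\kappa[\Sigma]\big|_t\le C(\delta+\Xi^2).
\end{equation}

We now recover $f$ and $W$. By their definitions,
\[
f=\ell\Sigma+\ell E+\ell G,\qquad W=\big(\Sigma-(\ell\Sigma)P\big)+\big(E-(\ell E)P\big)-(\ell G)P .
\]
By Theorem \ref{thm:semi}(a), $\Sigma$ is even and $[\Sigma-(\ell\Sigma)P]\le C\kappa[\Sigma]$. In particular $W^o=E^o$. Therefore \eqref{EG} and \eqref{Sigma} imply
\[
\Xi(T)\le C\big(\delta+\Xi(T)^2\big).
\]
If $\delta_0$ is small, a continuity argument gives $\Xi(T)\le C\delta$ on the whole interval of existence. Since $\|U(t)\|_{\bX}\le C\Xi(t)$, the solution is global and the first bound in \eqref{decay} holds.

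\emph{Step 2: asymptotics.} By \eqref{EG}, the $\bW$ norm of $E+G$ is $O(\delta\jt t^{-1})$. The same is true of the part of $\Sigma$ that comes from $\tau\ge t/2$. Thus $\|U-\Sigma_1\|_{\bW}\le C\delta\jt t^{-1}$, where
\[
\tilde\Sigma_1(t,k)=e^{t\omega(k)}\Pi_k\tilde V(0,k)+\int_0^{t/2}e^{(t-\tau)\omega(k)}\Pi_k\tilde\cR^e(\tau,k)\,d\tau,\qquad |k|\le k_0 .
\]
Substitute $k=\zeta/\sigma$ with $\sigma=\sigma(t)$. Then
\[
bt\,k^2\log\frac1{|k|}=\zeta^2\,\frac{\log(\sigma/|\zeta|)}{\log t}.
\]
For large $t$ and $|k|\le k_0$, this is bounded below by a positive multiple of $\min(\zeta^2,|\zeta|)$. Indeed, if $|\zeta|\le\sigma^{1/2}$, the fraction is bounded below by a positive constant. Otherwise $|\zeta|\ge\log t$ and $\log(\sigma/|\zeta|)\ge\log2$. By Theorem \ref{thm:semi}(b), there is $\gamma_1>0$ such that
\begin{equation}\label{dom}
[\Sigma_1(t)](\zeta/\sigma)\le C\delta\,e^{-\gamma_1\min(\zeta^2,|\zeta|)} .
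\end{equation}
Integration in $k$ proves the second bound in \eqref{decay}.

Since $\log\sigma(t)/\log t\to\frac12$, we have $(t-\tau)\,\omega(\zeta/\sigma)\to-\zeta^2/2$ for fixed $\zeta$ and $\tau$. The functions $\tilde V(0,k)$ and $\tilde\cR(\tau,k)$ are continuous in $k$, and $\Pi_k\to\Pi_0$. Dominated convergence in $\tau$ gives $\tilde\Sigma_1(t,\zeta/\sigma)\to e^{-\zeta^2/2}MP$ in $X_0$, where
\[
MP=\Pi_0\tilde V(0,0)+\int_0^\infty\Pi_0\tilde\cR^e(\tau,0)\,d\tau=\Pi_0\tilde U_0(0)+O(\delta^2).
\]
Finally, $\tilde\Gamma_t(\zeta/\sigma)=e^{-\zeta^2/2}$. Dominated convergence in $\zeta$, justified by \eqref{dom}, proves \eqref{asym}. The last assertion of the theorem follows from $\brt(x+M\Gamma_t)=\brt+M\Gamma_tp+O(\sigma^{-2})$. \qed

\subsection{Proof of Theorem \ref{thm:cyl}}
Now $k$ ranges over $(2\pi/L)\mathbb Z$. Let $\Pi$ act as $\Pi_0$ on the mode $k=0$ and as zero on the other modes. By Theorem \ref{thm:semi}, there is $T>0$ such that $\|e^{T\cA}-\Pi\|_{\bX\to\bX}\le\frac14$.

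If $\delta=\|U_0\|_{\bX}$ is small, then by \eqref{short} and \eqref{N1} the solution exists on $[0,T]$, with
\[
\sup_{t\le T}\|U(t)\|_{\bX}\le C\delta,\qquad \|U(T)-e^{T\cA}U_0\|_{\bX}\le C\delta^2 .
\]
Write $\Pi U_0=a_1P$, so that $|a_1|\le C\delta$. Since $\Phi_{a_1}=a_1P+O(\delta^2)$, we obtain
\[
\|U(T)-\Phi_{a_1}\|_{\bX}\le\frac\delta4+C\delta^2\le\frac\delta2 .
\]
The equation and the norm are invariant under translations in $x$. We may therefore repeat the argument around the wall $\brt(\cdot+a_1)$, and so on. With $a_0=0$, this produces shifts $a_j$ such that
\[
|a_{j+1}-a_j|+\sup_{jT\le t\le(j+1)T}\|U(t)-\Phi_{a_j}\|_{\bX}\le C2^{-j}\delta .
\]
The theorem follows with $a=\lim a_j$ and $\gamma=(\log2)/T$. \qed

\end{document}
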